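\documentclass[aps,pra,notitlepage,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Sharp sensitivity bounds of a driven spatial Bloch-oscillation interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely an acceleration $g$ can be measured with $N$ atoms of mass $m$ that are loaded in one well of a single-band lattice of spacing $x_0$ and counted in situ after a time $T$. For arbitrary time-dependent potentials and density interactions, and tunneling energies not exceeding $J$, we prove that $\Delta g\geqslant\hbar^2/(Nmx_0JT^2)$. This value is reached for every $N$, up to a relative correction of exact order $(JT/\hbar)^{-2/3}$. It improves on the static interferometer operated for $n$ Bloch periods by the factor $\pi n\sqrt{N/2}$. A uniform lattice with two interaction pulses comes asymptotically within a factor of about $2.05$ of the bound and tolerates counting errors of $N/4$. When weak atom losses set the limit, we locate the optimal sensitivity to about $6\%$.
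\end{abstract}

\maketitle

\section{Introduction}

Interferometers that hold their atoms in a trap can probe a force for a long time in a small volume~\cite{Cronin}. Bloch oscillations are a particularly economical way to do so, because one optical lattice both confines and splits the matter wave~\cite{Dahan,Ferrari}. They can be observed in position space~\cite{Preiss,Geiger}, and Na{\l}\c{e}cz {\it et al.}~\cite{Nalecz} analyzed the resulting spatial Bloch-oscillation interferometer (SBOI). In this device a non-interacting condensate is released from one well and the atoms are counted site by site. With the tunneling energy $J$ and at multiples $T$ of the Bloch period, they found the sensitivity
\begin{align}\label{eq.source}
\Delta g_{\rm stat}=\frac{g\hbar}{2\sqrt{2N}JT}.
\end{align}
It has the shot-noise scaling with $N$ and improves linearly with time.

Several later works have looked for more. Tilted lattices have been studied as weak-field probes~\cite{He}. Numerical results for static lattices show a quantum Fisher information (QFI) that grows as $T^4$ at first and as $T^2$ later, is close to linear in $N$, and gains a constant factor at interaction resonances~\cite{Manshouri1,Manshouri2}. Driving restores and reverses the transport~\cite{Ivanov,Alberti}, and has been used to build Mach-Zehnder loops from Floquet-Bloch bands~\cite{Chai}. Entanglement-enhanced gravimetry has been proposed for free fall and for spin-dependent lattices~\cite{Szigeti,Corgier,Ke}. On $M$ sites the QFI for the tilt is at most $[N(M-1)T/\hbar]^2$, with equality for a NOON state occupying the two ends~\cite{Chwedenczuk,Pelayo}. However, this bound diverges with $M$ and leaves out the time needed to prepare the state and read it out. For a driven gas released from one well, the gain from interactions was explored numerically for up to seven atoms~\cite{Pelayo}.

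Here we keep the initial state, the measurement and the resources $N$, $J$ and $T$ of Ref.~\cite{Nalecz}, and optimize over everything that happens in between. We obtain the optimal sensitivity with its leading constant and the order of the first correction, uniformly in $N$. Our protocols use known tools, namely Kerr-generated cat states~\cite{Yurke,Molmer}, echo readout~\cite{Macri,Davis,Nolan} and wave packets moving at the maximal group velocity~\cite{Osborne}. Finite propagation speed has also been used before to constrain quantum metrology~\cite{Chu}. To our knowledge the matching bounds, the uniform-lattice fringe and the constant $9/8$ for losses are new.

Section~\ref{sec.mod} contains the results. After defining the model in Section~\ref{sec.ham}, we derive the bound (Section~\ref{sec.bound}), saturate it (Section~\ref{sec.sat}), give a protocol without single-site control (Section~\ref{sec.uni}) and compare with the static SBOI (Section~\ref{sec.par}). Section~\ref{sec.exp} deals with losses, fluctuating tunneling and imperfect detection. We conclude in Section~\ref{sec.conc}. The longer derivations are collected in the Appendices.

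\section{Model and sensitivity}\label{sec.mod}

\subsection{Hamiltonian}\label{sec.ham}

We use the single-band tight-binding model and set $\hbar=1$ unless it is displayed. The Hamiltonian is
\begin{align}\label{eq.ham}
\hat H(t)=-\sum_k\big[J_k(t)\hat a^\dagger_{k+1}\hat a_k+{\rm h.c.}\big]+\hat W(t)+\delta\hat X,
\end{align}
where $\hat X=\sum_kk\hat n_k$, $\hat n_k=\hat a_k^\dagger\hat a_k$ and $\delta=mgx_0$. Bond $k$ joins the sites $k$ and $k+1$. We impose two conditions on the controls: $|J_k(t)|\leqslant J$, and $\hat W(t)$ is a real function of the occupations $\hat n_k$. Thus $\hat W$ may contain any potentials and density interactions of any range and strength, including instantaneous pulses. The phases of the $J_k$ are not an additional resource, since pulses of the potential produce them. A pulse of the on-site interaction with area $\chi$ acts as
\begin{align}\label{eq.pulse}
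\hat K_\chi=\exp\Big[-\frac{i\chi}2\sum_k\hat n_k(\hat n_k-1)\Big].
\end{align}

At $t=0$ all $N$ atoms occupy the site $k=0$, and at $t=T$ the occupations are measured. The creation of entanglement and the recombination must therefore fit within $T$. The controls may depend on a prior estimate of $\delta$, but not on $\delta$ itself.

For a one-body operator $\hat A$ we write $A$ for its single-atom counterpart. The velocity
\begin{align}
\hat V=i[\hat H,\hat X]=\sum_k\hat V_k,\quad \hat V_k=iJ_k\hat a^\dagger_{k+1}\hat a_k+{\rm h.c.},
\end{align}
does not involve $\hat W$ and satisfies $\|V\|\leqslant2J$. Let $\varrho_1(t)$ be the one-body density matrix with unit trace, $p_k$ its diagonal, and $w^2=\sum_kk^2p_k$ the squared width of the cloud. Whatever the interactions,
\begin{align}\label{eq.cont}
\dot p_k=j_{k-1}-j_k,\qquad|j_k|\leqslant2J\sqrt{p_kp_{k+1}},
\end{align}
where $j_k=\Tr(\varrho_1V_k)$ and the inequality follows from $\varrho_1\geqslant0$ (compare Ref.~\cite{Schuch}). Also $\partial_tw^2=\Tr[\varrho_1(XV+VX)]\leqslant4Jw$, so that
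\begin{align}\label{eq.cone}
w(t)\leqslant2Jt.
\end{align}

\subsection{Estimation}\label{sec.est}

Let $P(\vec n)$ be the probability of the final occupations $\vec n$. With $\nu\gg1$ repetitions, the best estimator has $\Delta g=1/(mx_0\sqrt{\nu F})$, where
\begin{align}
F=\sum_{\vec n}\frac{[\partial_\delta P(\vec n)]^2}{P(\vec n)}.
\end{align}
We quote sensitivities per shot and denote by $F_{\max}$ the supremum of $F$ over the controls and the working point. For the static SBOI ($J_k=J$, $\hat W=0$) after $n$ Bloch periods, $T=2\pi n/\delta$, Eq.~\eqref{eq.source} corresponds to
\begin{align}\label{eq.fstat}
F_{\rm stat}=\frac2{\pi^2n^2}NJ^2T^4.
\end{align}

\subsubsection{Ultimate sensitivity}\label{sec.bound}

The QFI of the final state bounds $F$~\cite{Braunstein}, but it also counts phases between distant sites, which a density measurement cannot see. We remove them with a gauge transformation.

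Let $\delta_0$ be the point at which $F$ is evaluated and $\epsilon=\delta-\delta_0$. For any real, continuous, piecewise linear $f(t)$, define
\begin{align}\label{eq.gauge}
\ket{\tilde\psi(t)}=e^{-i\epsilon f(t)\hat X}\ket{\psi(t)}.
\end{align}
This changes neither the initial state nor $P(\vec n)$. The new state evolves with $e^{-i\epsilon f\hat X}\hat He^{i\epsilon f\hat X}+\epsilon\dot f\hat X$, whose derivative with respect to $\epsilon$ at $\epsilon=0$ is
\begin{align}\label{eq.G}
\hat G(t)=(1+\dot f)\hat X+f\hat V.
\end{align}
The triangle inequality gives
\begin{align}\label{eq.B}
\sqrt{\Tr(\varrho_1G^2)}\leqslant B(t)\equiv|1+\dot f|\,w(t)+2J|f|.
\end{align}
Since $\hat G$ is a sum of $N$ single-atom terms, $\|\hat G\psi\|\leqslant NB$. With $\hat U$ the evolution operator, we have $\partial_\epsilon\ket{\tilde\psi(T)}=-i\int_0^T\hat U(T,t)\hat G(t)\ket{\psi(t)}dt$. The QFI of $\ket{\tilde\psi(T)}$ is at most $4\|\partial_\epsilon\tilde\psi(T)\|^2$, hence
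\begin{align}\label{eq.master}
\sqrt F\leqslant2N\int_0^TB(t)\,dt
\end{align}
for every $f$. The choice $f=T/2-t$ eliminates $w$ and yields
\begin{align}\label{eq.bound}
F\leqslant N^2J^2T^4.
\end{align}
Without the transformation ($f=0$) the right-hand side would be four times larger.

Equation~\eqref{eq.bound} holds for any initial eigenstate of $\hat X$. It therefore also covers atom counting with the Fock inputs of Refs.~\cite{Manshouri2,Pelayo}.

Without interactions, the atoms released from one well are independent. Then $F$ is at most $N$ times the single-atom value, and $F\leqslant NJ^2T^4$. If in addition the tunneling is uniform and the potential linear, the quasi-momentum distribution stays flat. In that case $\Tr(\varrho_1V^2)\leqslant2J^2$, and the same argument gives $F\leqslant NJ^2T^4/2$.

\subsubsection{Saturation of the bound}\label{sec.sat}

In all protocols below, $\hat W$ contains the term $-\delta_0\hat X$, where $\delta_0$ is the prior estimate. As noted in Ref.~\cite{Nalecz}, an accelerated lattice provides it. Only the residual tilt $\epsilon$ then acts on the atoms.

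Consider an echo, in which the remaining controls obey $\hat H(T-t)=-\hat H(t)$. At $\epsilon=0$ every atom returns to the site $0$. For small $\epsilon$ the probability of this event is $1-\epsilon^2\Delta^2\hat h+O(\epsilon^3)$, with
\begin{align}\label{eq.h}
\hat h=2\int_0^{T/2}\hat U^\dagger(t,0)\hat X\hat U(t,0)\,dt.
\end{align}
The Fisher information of this yes/no outcome tends to $4\Delta^2\hat h$ as $\epsilon\to0$~\cite{Macri}. We build the first half of the echo in three steps.

(i) Bond $0$ alone is opened for a time $\pi/(4J)$, which makes a balanced beam splitter. Next we apply $\hat K_{\pi/2}$. On two sites it equals, up to a phase~\cite{Yurke,Molmer},
\begin{align}
\frac{i^{N\hat n_1}}{\sqrt2}\Big[e^{-i\pi/4}+e^{i\pi/4}(-1)^{\hat n_1}\Big].
\end{align}
The state becomes an equal superposition of two condensates, with orthogonal orbitals of the form $(\ket0\pm e^{i\beta}\ket1)/\sqrt2$. A second balanced beam splitter with a suitable phase sends these orbitals to $\ket0$ and $\ket1$. At $t_1=\pi/(2J)$ we have a NOON state.

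(ii) Bond $0$ is closed and the bonds $1,\ldots,M-1$ are opened one after another. A time $\pi/(2J)$ per bond suffices to pass on any fraction of the amplitude with any phase. By $t_2=\pi M/(2J)$ we can thus convert $\ket1$ into
\begin{align}\label{eq.packet}
\sqrt{\frac2{M+1}}\sum_{k=1}^Mi^k\sin\Big(\frac{\pi k}{M+1}\Big)\ket k.
\end{align}
Simultaneously, $\ket0$ is converted into the mirror image of this packet under $k\to1-k$.

(iii) All $J_k$ are set to $J$ until $T/2$. The velocity is now conserved, and its mean in the two packets is $\pm2J\cos[\pi/(M+1)]$.

The centers of the two orbitals are at least one site apart during (ii) and separate uniformly during (iii). Between $t_1$ and $T-t_1$ they enclose the space-time area
\begin{align}\label{eq.area}
\mathcal A\geqslant T-2t_1+J(T-2t_2)^2\cos\frac\pi{M+1}.
\end{align}
Now split the integral in Eq.~\eqref{eq.h} at $t_1$, writing $\hat h=\hat h_1+\hat h_2$. Only two sites are occupied in step (i), so $2\Delta\hat h_1\leqslant2Nt_1$. Referred to the time $t_1$, $\hat h_2$ is a one-body operator with $\bra1h_2\ket1-\bra0h_2\ket0=\mathcal A$. Its matrix element between the NOON state and the orthogonal NOON state has real part $N\mathcal A/2$, so $2\Delta\hat h_2\geqslant N\mathcal A$. Using $\Delta\hat h\geqslant\Delta\hat h_2-\Delta\hat h_1$, we obtain for $JT\geqslant\max(2\pi,\pi M)$
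\begin{align}\label{eq.lower}
\sqrt{F_{\max}}\geqslant NJT^2\Big(1-\frac{\pi M}{JT}\Big)^2\cos\frac\pi{M+1}.
\end{align}

A longer packet moves faster but takes more time to prepare. Let $M$ be the integer part of $M_*=(\pi JT/2)^{1/3}$. Both $1-\pi M/(JT)$ and the cosine are then at least $1-\pi^2/(2M_*^2)$, and $3\pi^2/(2M_*^2)<11(JT)^{-2/3}$. This proves the first of the inequalities
\begin{subequations}\label{eq.main}
\begin{align}
\frac{\sqrt{F_{\max}}}{NJT^2}&\geqslant1-\frac{11}{(JT)^{2/3}},\label{eq.main.a}\\
\frac{\sqrt{F_{\max}}}{NJT^2}&\leqslant1-\frac1{200(JT)^{2/3}}+\frac1{JT},\label{eq.main.b}
\end{align}
\end{subequations}
because the condition on $JT$ holds whenever the right-hand side of Eq.~\eqref{eq.main.a} is positive. The second is derived in Appendix~\ref{app.lag}, where we show that the cloud must lag behind the front $|k|=2Jt$ by a distance of order $(Jt)^{1/3}$.

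Equations~\eqref{eq.bound} and~\eqref{eq.main} hold for all $N$ and $JT$ and are the central result of this work. They fix the leading constant and the exponent $2/3$. We have not optimized the numbers $11$ and $1/200$. Applying the $N=1$ sequence to independent atoms shows that the non-interacting bound $NJ^2T^4$ is asymptotically sharp as well.

\subsubsection{Uniform lattice}\label{sec.uni}

The sequence above addresses individual bonds. We now show that the same scaling is available with controls that act equally on all sites.

Keep $J_k=J$ until $T/2$ and $J_k=-J$ afterwards. The reversal amounts to a single kick $e^{i\pi\hat X}$. Without interactions, Eq.~\eqref{eq.h} gives $\hat h=T\hat X+T^2\hat V/4$ and $F\to NJ^2T^4/2$, the largest value allowed in this class.

Next add two identical pulses $\hat K_\pi$, at the times $\tau$ and $T-\tau$. Since $\hat K_\pi^2=1$, the sequence is still an echo, and the sign of the interaction need not be changed. Before the first pulse the orbital is $\phi_k=i^k\mathcal J_k(y)$, where $\mathcal J_k$ is a Bessel function and $y=2J\tau$. Bond $k$ carries the mean current $2NJb_k$, with
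\begin{align}
b_k=\mathcal J_k(y)\mathcal J_{k+1}(y).
\end{align}
A hop from $k$ to $k+1$ changes $\sum_ln_l(n_l-1)/2$ by $n_{k+1}-n_k+1$. Therefore
\begin{align}\label{eq.parity}
\hat K_\pi\hat V_k\hat K_\pi=-\hat\Pi_k\hat V_k,\qquad\hat\Pi_k=(-1)^{\hat n_k+\hat n_{k+1}}.
\end{align}
In a large condensate the two values of this parity are almost equally likely on the populated bonds. The pulse thus turns a definite current into a superposition of opposite currents of order $N$.

We choose $y=1.1$, for which $b_0\simeq0.3389$ and $b_1\simeq0.0643$, and record only whether $n_0>0.58N$. Let $T_f=T-2\tau$ and $u=\epsilon NJT_f^2$. In Appendix~\ref{app.fringe} we prove that, for $N\to\infty$ at fixed $u$ and $JT$, the probability of this outcome converges together with its derivative to
\begin{align}\label{eq.fringe}
P(u)=\frac14\big[1+\cos(b_0u)\cos(b_1u)\big]^2.
\end{align}
Near the top of the fringe, $P'^2/[P(1-P)]\to2(b_0^2+b_1^2)$, which gives
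\begin{align}\label{eq.funi}
F\simeq2(b_0^2+b_1^2)N^2J^2T_f^4\simeq0.238\,N^2J^2T_f^4.
\end{align}
With ideal counting, this value is guaranteed at finite $N$ up to a relative error $O(0.97^N)$. For $JT\gg1$ the uncertainty is about $2.05$ times the ultimate one. The working point is not critical: at $u=3$, where $P\simeq0.57$, the factor is about $2.25$.

\subsubsection{Dependence on the lattice parameters}\label{sec.par}

Restoring $\hbar$, the optimal sensitivity is
\begin{align}\label{eq.dg}
\Delta g_{\rm opt}=\frac{\hbar^2}{Nmx_0JT^2}\Big[1+\Theta\Big(\Big(\frac\hbar{JT}\Big)^{2/3}\Big)\Big]
\end{align}
for $JT/\hbar\to\infty$, with constants independent of $N$. A comparison with Eq.~\eqref{eq.fstat} gives
\begin{align}\label{eq.gain}
\frac{\Delta g_{\rm stat}}{\Delta g_{\rm opt}}\to\pi n\sqrt{\frac N2}.
\end{align}
Uniform driving supplies a factor $\pi n/2$ of this gain, the shaping of the packets $\sqrt2$, and the interactions $\sqrt N$. The first factor also measures the increase in the extension of the cloud.

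Equation~\eqref{eq.dg} has a geometric meaning. The phase of a two-arm interferometer is $mg/\hbar$ times its space-time area~\cite{McDonald}. Two arms that separate and return at the maximal group velocity $2Jx_0/\hbar$ enclose the area $Jx_0T^2/\hbar$. A NOON state on this loop gives the leading term of Eq.~\eqref{eq.dg}. Our bound shows that no multi-path geometry and no interacting dynamics does better, even though the cloud is not required to refocus.

\subsection{Experimental implementation}\label{sec.exp}

\subsubsection{Atom losses}\label{sec.loss}

Suppose that each atom is lost at a rate $\gamma$,
\begin{align}\label{eq.lind}
\partial_t\hat\varrho=-i[\hat H,\hat\varrho]+\gamma\sum_k\Big(\hat a_k\hat\varrho\hat a_k^\dagger-\frac12\{\hat n_k,\hat\varrho\}\Big).
\end{align}
Equations~\eqref{eq.cont} and~\eqref{eq.cone} still hold for the normalized density, and the loss term is invariant under the transformation~\eqref{eq.gauge}. We can thus combine the gauge freedom with the method used for adaptive metrology under Markovian noise~\cite{Demkowicz,Wan,Previdi}. The result, derived in Appendix~\ref{app.loss}, is
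\begin{align}\label{eq.master.loss}
F\leqslant\frac{4N}\gamma\int_0^Te^{-\gamma t}B^2(t)\,dt.
\end{align}

Because $B$ now enters quadratically, $f=T/2-t$ is no longer the best choice. We take $f(T/2)=0$ and the slopes $-\frac12$, $-\frac34$ and $-1$ on the intervals separated by $T/2$ and $2T/3$. By Eq.~\eqref{eq.cone}, $B/(2J)$ is bounded on these intervals by $T/4$, $t-3T/8$ and $t-13T/24$. The squares integrate to
\begin{align}
\Big[\frac1{32}+\frac{7^3-3^3}{3\cdot24^3}+\frac{11^3-3^3}{3\cdot24^3}\Big]T^3=\frac9{128}T^3.
\end{align}
Every protocol therefore obeys
\begin{align}\label{eq.loss}
F\leqslant\frac98\,\frac{NJ^2T^3}\gamma.
\end{align}

To approach this value we modify the sequence of Section~\ref{sec.sat} in two ways. The pulses $\hat K_{\pm\pi/2}$ are replaced by weak ones, $\hat K_{\pm\chi}$ with $\kappa=N\chi^2\leqslant1$, which form a twisting echo~\cite{Davis}. The phase of the last beam splitter is shifted by $\pi/2$, and $\delta$ is estimated from the mean of $\hat n_1-\hat n_0$. As in Ref.~\cite{Nalecz}, we allow for independent detection noise of variance $\lambda\av{\hat n_k}$ on each site. Appendix~\ref{app.twist} gives
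\begin{align}\label{eq.twist}
\Delta^2\delta\leqslant[1+o(1)]\frac{e^\kappa}{N^2J^2T^4}\Big(\frac{1+\lambda}\kappa+N\gamma T\Big)
\end{align}
when $JT\to\infty$, $N\kappa\to\infty$ and $\gamma T\to0$ at fixed $\lambda$.

As long as $N\gamma T$ stays bounded, $\kappa=1$ preserves the Heisenberg scaling. For $N\gamma T\to\infty$ we take $\kappa=(N\gamma T)^{-1/2}$, and Eqs.~\eqref{eq.loss} and~\eqref{eq.twist} give
\begin{align}\label{eq.dg.loss}
\Delta g_{\rm opt}=c\,\frac{\hbar^2}{mx_0JT^2}\sqrt{\frac{\gamma T}N},\quad\sqrt{\frac89}\leqslant c\leqslant1+o(1).
\end{align}
The two limits differ by about $6\%$. We have not determined the exact value of $c$.

Losses also restrict what can be gained by waiting. With $f=1/\gamma-t$, Eq.~\eqref{eq.master.loss} gives $F\leqslant16NJ^2/\gamma^4$ for every $T$. For $J\gg\gamma$, independent atoms reach $F\simeq e^{-\gamma T}NJ^2T^4$, which is $256e^{-4}NJ^2/\gamma^4$ at $T=4/\gamma$. If the duration is unrestricted, entanglement can therefore reduce $\Delta g$ by at most $e^2/4\simeq1.85$. Large gains occur when $T$ is limited by something other than losses, such as the required bandwidth or size of the sensor.

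\subsubsection{Control of the tunneling energy}\label{sec.tun}

Let $J$ and $N$ vary from shot to shot within bounded ranges. At $\epsilon=0$ the lossless echoes of Sections~\ref{sec.sat} and~\ref{sec.uni} close for each value of these parameters. The probability of finding any atom outside the site $0$ is then $\epsilon^2\overline{\Delta^2\hat h}+O(\epsilon^3)$, where the bar denotes the average over shots. Near $\epsilon=0$, the Fisher information is thus the average of the values for known $J$ and $N$.

In the uniform lattice the reflection $k\to-k$ makes the fringe even in $\epsilon$. Its center can be located without a calibration of $J$.

\subsubsection{Finite atom number resolution}\label{sec.res}

The readout of Section~\ref{sec.sat} assumes ideal counting, but the other two protocols do not need it. In the uniform lattice, for large $N$, the fraction $n_0/N$ lies either above $0.85$ or below $0.31$ (see Appendix~\ref{app.fringe}). Equation~\eqref{eq.fringe} is therefore unchanged by any counting error smaller than $N/4$.

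In the twisting echo $\lambda$ enters only the first term of Eq.~\eqref{eq.twist}, so it drops out of Eq.~\eqref{eq.dg.loss}. For comparison, $\lambda=1$ costs the static SBOI a factor $\sqrt2$~\cite{Nalecz}.

\subsubsection{Final remarks}\label{sec.final}

As an example, take $N=10^4$ and one Bloch period, which is the most favorable case of Eq.~\eqref{eq.fstat}. For $J=\delta$ we have $JT/\hbar=2\pi$. Without losses, Eq.~\eqref{eq.funi} improves on Eq.~\eqref{eq.source} by a factor of about $74$, while Eq.~\eqref{eq.bound} allows about $222$. With $1\%$ of the atoms lost, $\lambda=1$ and $JT/\hbar\gg1$, the leading term of Eq.~\eqref{eq.twist} gives a factor of about $19$, using $\chi\simeq3\times10^{-3}$. By Eq.~\eqref{eq.loss}, no protocol can then gain more than $24$.

These numbers refer to the model of Eqs.~\eqref{eq.ham} and~\eqref{eq.lind}. The pulses must be short compared with $T$, with the tunneling suspended, and must not excite higher bands. Their areas must also be accurately matched. For large $N$ this is very demanding when $\chi$ is of order one, so the twisting echo is the more realistic option. We have not included pulse errors or three-body losses. Finally, all our sensitivities are local, and require a prior estimate that places $\epsilon$ within the central fringe.

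\section{Conclusions}\label{sec.conc}

We have found the ultimate sensitivity of a single-band lattice interferometer with single-well loading and in-situ detection. It equals $\hbar^2/(Nmx_0JT^2)$ up to a correction of exact order $(JT/\hbar)^{-2/3}$, with the time for preparation and readout included. The $N^{-1/2}T^{-1}$ scaling of the static SBOI is thus replaced by $N^{-1}T^{-2}$. A uniform lattice with one kick and two interaction pulses already has this scaling.

The upper bounds all follow from one observation: the initial state and the measurement are insensitive to a gauge transformation that trades position for velocity. With weak losses, it shows that a twisting echo is within about $6\%$ of the best possible strategy. The exact constant in that regime remains open, as does the extension to several bands~\cite{Chai}.

\appendix

\section{Lag behind the ballistic front}\label{app.lag}

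Here we derive Eq.~\eqref{eq.main.b}. Let $s=2Jt$, let a prime denote $d/ds$, and let $\mathbb E$ be the average over $p_k$. Define $Y=s-|k|$ and the mean lag $\ell=\mathbb EY$, so that $\ell(0)=0$.

Put $D=\sum_k(\sqrt{p_{k+1}}-\sqrt{p_k})^2$. Equation~\eqref{eq.cont} gives $(\mathbb E|k|)'\leqslant\sum_k\sqrt{p_kp_{k+1}}=1-D/2$. By the Cauchy-Schwarz inequality, $2\max_kp_k\leqslant\sum_k|p_{k+1}-p_k|\leqslant2\sqrt D$. Hence
\begin{align}\label{eq.lag1}
\ell'\geqslant\frac12\big(\max_kp_k\big)^2.
\end{align}
For $\mu>0$, Eq.~\eqref{eq.cont} also gives
\begin{align}
(\mathbb Ee^{\mu|k|})'&\leqslant2\sinh\frac\mu2\sum_k\sqrt{e^{\mu|k|}p_k\,e^{\mu|k+1|}p_{k+1}}\nonumber\\
&\leqslant2\sinh\frac\mu2\;\mathbb Ee^{\mu|k|}.
\end{align}
Fix $s_1\geqslant1$ and set $\mu=s_1^{-1/3}\leqslant1$. Since $2\sinh(\mu/2)-\mu\leqslant0.0422\mu^3$, we have $\mathbb Ee^{-\mu Y}\leqslant1.044$ for all $s\leqslant s_1$.

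Suppose that $\mu\ell(s_1)\leqslant0.01$. As $\ell$ is non-decreasing,
\begin{align}
\mathbb E\big(e^{-\mu Y}-1+\mu Y\big)\leqslant0.054\qquad(s\leqslant s_1).
\end{align}
The averaged function is non-negative, and is at least $1/e$ when $|\mu Y|\geqslant1$. The sites with $|Y|<1/\mu$ therefore carry a probability of at least $0.85$. There are at most $2(2/\mu+1)\leqslant6/\mu$ of them, so $\max_kp_k\geqslant0.85\mu/6$. Equation~\eqref{eq.lag1} then yields $\mu\ell(s_1)\geqslant0.85^2/72>0.01$, a contradiction. We conclude that
\begin{align}
\mathbb E|k|\leqslant s-\frac{s^{1/3}}{100}\qquad(s\geqslant1).
\end{align}

Next, $(w^2)'\leqslant\sum_k|2k+1|(p_k+p_{k+1})/2\leqslant2\,\mathbb E|k|+1$. For $s\geqslant1$ this integrates to $w^2\leqslant s^2+s-\frac3{200}(s^{4/3}-1)$. Using $w\leqslant(w^2+s^2)/(2s)$, we find
\begin{align}\label{eq.wlag}
w\leqslant s+1-\frac3{400}s^{1/3}.
\end{align}
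For $s<1$ the same inequality follows from Eq.~\eqref{eq.cone}.

Finally, take $f=\min(0,T/2-t)$ in Eq.~\eqref{eq.master}. Then $B=w$ before $T/2$ and $B=2J(t-T/2)$ afterwards, so that
\begin{align}
\frac{\sqrt F}{NJT^2}&\leqslant\frac12+\frac1{(JT)^2}\int_0^{JT}w\,ds\nonumber\\
&\leqslant1+\frac1{JT}-\frac9{1600}(JT)^{-2/3}.
\end{align}
This implies Eq.~\eqref{eq.main.b}.

\section{Fringe of the uniform lattice}\label{app.fringe}

We use the gauge $f=T/2-t$, in which the Hamiltonian away from the pulses is
\begin{align}\label{eq.hg}
-J\,{\rm sgn}(f)\sum_k\big(e^{-i\epsilon f}\hat a^\dagger_{k+1}\hat a_k+{\rm h.c.}\big).
\end{align}
These operators commute at different times. Their integral from $\tau$ to $T-\tau$ is $\theta\hat V$, where $\theta=(4/\epsilon)\sin^2(\epsilon T_f/4)$ and $\hat V$ is taken with $J_k=J$. By Eq.~\eqref{eq.parity}, the two pulses and the evolution between them combine to
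\begin{align}
e^{4iJN\theta\hat\Lambda},\qquad\hat\Lambda=\frac1{4JN}\sum_k\hat\Pi_k\hat V_k.
\end{align}
Here $\|\hat\Lambda\|\leqslant1/2$ and $4JN\theta=u+O(N^{-2})$.

At fixed $u$, the single-atom evolutions before the first pulse and after the second differ by $O(1/N)$ from those at $\epsilon=0$. The orbital at $\tau$ thus has an overlap of modulus $1-O(N^{-2})$ with $\phi$. Up to a phase, the many-body state is within $O(N^{-1/2})$ of $\ket\phi^{\otimes N}$.

For a finite set $\Omega$ of bonds, let $z_k=-1$ if $k\in\Omega$ and $z_k=1$ otherwise. The state $\ket\Omega=\prod_{k\in\Omega}\hat\Pi_k\ket\phi^{\otimes N}$ is a condensate in the orbital $\zeta_k\phi_k$, with $\zeta_k=z_{k-1}z_k$. In this state $\hat V_k$ has the mean $2JNb_kz_{k-1}z_{k+1}$ and a variance of at most $NJ^2(p_k+p_{k+1})$, where now $p_k=\mathcal J_k^2(y)$. Since $\sum_k\sqrt{p_k}<\infty$,
\begin{align}\label{eq.lam}
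\hat\Lambda\ket\Omega=\frac12\sum_kb_kz_{k-1}z_{k+1}\ket{\Omega\triangle\{k\}}+O(N^{-1/2})
\end{align}
in norm, uniformly in $\Omega$. The symbol $\triangle$ denotes the symmetric difference.

Consider absolutely summable sequences $c=\sum_\Omega c_\Omega e_\Omega$ and define $\Gamma_ke_\Omega=z_{k-1}z_{k+1}e_{\Omega\triangle\{k\}}$. These maps are isometries and square to one. They also commute, because exchanging $\Gamma_k$ and $\Gamma_{k+1}$ produces two minus signs. The equation $\partial_uc=\frac i2\sum_kb_k\Gamma_kc$ with $c(0)=e_\emptyset$ is thus solved by
\begin{align}\label{eq.c}
c(u)=\prod_k\Big[\cos\frac{b_ku}2+i\Gamma_k\sin\frac{b_ku}2\Big]e_\emptyset,
\end{align}
and $\sum_\Omega|c_\Omega|\leqslant\exp(|u|\sum_k|b_k|/2)$. By Eq.~\eqref{eq.lam}, the vector $\ket\Phi=\sum_\Omega c_\Omega\ket\Omega$ obeys $\partial_u\ket\Phi=i\hat\Lambda\ket\Phi+O(N^{-1/2})$. Since $e^{iu\hat\Lambda}$ is unitary, integration gives
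\begin{align}\label{eq.branches}
e^{iu\hat\Lambda}\ket\emptyset=\sum_\Omega c_\Omega(u)\ket\Omega+O(N^{-1/2}).
\end{align}

Let $r_\Omega=\sum_k\zeta_kp_k$. At $y=1.1$ all $p_k$ are positive, so $|r_\Omega|<1$ for $\Omega\neq\emptyset$. The overlaps $\langle\Omega|\Omega'\rangle=r^N_{\Omega\triangle\Omega'}$ of distinct branches therefore tend to zero. After the last stage, each atom of the branch $\Omega$ is found at the site $0$ independently, with probability $r_\Omega^2+O(1/N)$. Hence $n_0/N\to r_\Omega^2$ in probability.

The tabulated Bessel functions give $p_0\simeq0.51786$, $p_{\pm1}\simeq0.22175$ and $p_{\pm2}\simeq0.01865$. If $\zeta_{-1}=\zeta_0=\zeta_1$, then $r_\Omega^2\geqslant(2p_0+4p_1-1)^2>0.85$. Otherwise $r_\Omega^2\leqslant(1-2p_1)^2<0.31$. The threshold $0.58N$ separates the two classes even with a counting error of $N/4$.

The coefficients $c_\Omega$ are absolutely summable and independent of $N$, so the limit can be taken term by term. The probability of exceeding the threshold tends to $\sum|c_\Omega|^2$ over the first class. According to Eq.~\eqref{eq.c}, under the weights $|c_\Omega|^2$ the $z_k$ are independent with means $\cos(b_ku)$. The first class is defined by $z_{-1}z_1=1$ and $z_{-2}z_0=1$. As $b_{-k-1}=-b_k$, each of these two independent events has the probability $[1+\cos(b_0u)\cos(b_1u)]/2$. This is Eq.~\eqref{eq.fringe}.

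The first two derivatives of the operator~\eqref{eq.hg} with respect to $u$ are bounded uniformly in $N$, and so is the second derivative of the probability. Pointwise convergence then implies the convergence of the first derivative. The Fisher information therefore converges wherever $0<P<1$.

It remains to estimate the error at finite $N$ with ideal counting. Referred to the time just before the first pulse, Eq.~\eqref{eq.h} reads
\begin{align}
\hat h=T\hat X-\tau^2\hat V-\frac{T_f^2}4\sum_l\hat\Pi_l\hat V_l.
\end{align}
Let $-2\leqslant k\leqslant1$ and $l\neq k$. The sets $\Omega=\{k\}$ and $\Omega=\{k,l\}$ flip at least one and at most four of the five central signs, so $|r_\Omega|\leqslant1-2p_2<0.97$. The four states $\ket{\{k\}}$ and $\ket\emptyset$ are thus orthonormal up to $O(0.97^N)$. Every term of $\bra{\{k\}}\hat h\ket\emptyset$ except the one with $l=k$ contains a factor $r_\Omega^{N-1}$, and therefore
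\begin{align}
\bra{\{k\}}\hat h\ket\emptyset=-\frac12NJT_f^2\big[b_k+O(0.97^N)\big]
\end{align}
at fixed $JT$. Projecting $(\hat h-\av{\hat h})\ket\emptyset$ on the four states gives $4\Delta^2\hat h\geqslant N^2J^2T_f^4[2(b_0^2+b_1^2)-O(0.97^N)]$.

\section{Upper bound in the presence of losses}\label{app.loss}

We follow the growth-rate argument of Ref.~\cite{Wan}, applied in the gauge~\eqref{eq.gauge}. The QFI of the transformed state is
\begin{align}\label{eq.var}
F_q=\sup_{\hat L=\hat L^\dagger}\big[2\Tr(\hat L\,\partial_\epsilon\hat\varrho)-\Tr(\hat L^2\hat\varrho)\big].
\end{align}
Assume first that the lattice is finite and that $\hat\varrho$ has full rank on the space with at most $N$ atoms. The maximizer satisfies $2\partial_\epsilon\hat\varrho=\{\hat L,\hat\varrho\}$, and its time dependence does not contribute to $\dot F_q$. Write Eq.~\eqref{eq.lind} at $\epsilon=0$ as $\partial_t\hat\varrho=\mathcal L\hat\varrho$. Then $\partial_t\partial_\epsilon\hat\varrho=\mathcal L\partial_\epsilon\hat\varrho-i[\hat G,\hat\varrho]$, and
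\begin{align}
\dot F_q&=2i\av{[\hat G,\hat L]}+\av{\{\mathcal L^\dagger\hat L,\hat L\}-\mathcal L^\dagger(\hat L^2)}\nonumber\\
&=2i\av{[\hat G,\hat L]}-\gamma\sum_k\av{\hat d_k^\dagger\hat d_k},
\end{align}
where $\hat d_k=[\hat a_k,\hat L]$. With $\hat c_k=\sum_lG_{kl}\hat a_l$ we have $[\hat G,\hat L]=\sum_k(\hat c_k^\dagger\hat d_k-\hat d_k^\dagger\hat c_k)$. The Cauchy-Schwarz inequality gives
\begin{align}\label{eq.rate}
\dot F_q&\leqslant\sum_k\Big[4\sqrt{\av{\hat c_k^\dagger\hat c_k}\av{\hat d_k^\dagger\hat d_k}}-\gamma\av{\hat d_k^\dagger\hat d_k}\Big]\nonumber\\
&\leqslant\frac4\gamma\sum_{k,l}(G^2)_{kl}\av{\hat a_k^\dagger\hat a_l}.
\end{align}
Pulses leave $F_q$ unchanged and $F_q(0)=0$, so this inequality can be integrated from $0$ to $T$.

To remove the assumption on the rank, admix a small fraction of the maximally mixed state at $t=0$. The rank stays full, because the evolution without jumps is invertible. The integrated inequality survives when the fraction tends to zero, since the supremum~\eqref{eq.var} is lower semicontinuous. The last sum in Eq.~\eqref{eq.rate} then equals $Ne^{-\gamma t}\Tr(\varrho_1G^2)$, and Eq.~\eqref{eq.master.loss} follows from Eq.~\eqref{eq.B}.

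The resulting bounds do not depend on the size of the lattice. As it grows, each $P(\vec n)$ and its derivative converge, by the Dyson expansion in the bounded tunneling term. Fatou's lemma extends the bounds on $F$ to the infinite lattice.

\section{Twisting echo with losses}\label{app.twist}

We describe the sites $0$ and $1$ by Pauli matrices, with $\sigma^z=\ket1\bra1-\ket0\bra0$. The first beam splitter prepares all spins along $x$. The second sends the eigenstates of $\sigma^y$ to the two arms, and the last makes $\hat n_1-\hat n_0$ measure $\hat O=\sum_i\sigma_i^y$. Up to a phase, $\hat K_\chi=\prod_{i<j}e^{-i\chi\sigma_i^z\sigma_j^z/2}$.

Equation~\eqref{eq.lind} removes the atoms independently of each other and of their state. We condition on the loss times. Let $N_l$ atoms be lost between the pulses, $N_s$ be present at the second pulse, and $N_d\leqslant N_s$ be detected. Averaging over the loss times gives
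\begin{subequations}\label{eq.counts}
\begin{align}
\overline{N_d(N_d-1)}&=N(N-1)e^{-2\gamma T},\\
\overline{N_d(N_d-1)N_l}&\leqslant N\gamma T\;\overline{N_d(N_d-1)}.
\end{align}
\end{subequations}
Tracing out the $N_l$ atoms in the $\sigma^z$ basis rotates the others about $z$ by an angle $\vartheta$, equal to $\chi$ times a sum of $N_l$ random signs. The conditional mean of $\sin^2\vartheta$ is thus at most $N_l\chi^2$.

At $\epsilon=0$ the second pulse undoes the twisting among the surviving atoms. It leaves a product state with $\av{\sigma^x+i\sigma^y}=e^{i\vartheta}$. Hence $\av{\hat O}=0$ and, including the detection noise,
\begin{align}\label{eq.noise}
\Delta^2\hat O\leqslant\Sigma^2\equiv(1+\lambda)N+N^2\kappa\gamma T.
\end{align}

To first order in $\epsilon$, each atom evolves between the pulses with $1-i\epsilon h$. The part of $h$ that leads out of the sites $0$ and $1$ does not contribute to $\partial_\epsilon\av{\hat O}$, because the later operations and $\hat O$ do not connect those sites to the others. The remaining part is a constant plus $\frac12\sum_\alpha\mathcal A_\alpha\sigma^\alpha$. By Eq.~\eqref{eq.area}, $\mathcal A_y=\mathcal A+O(1/J)\geqslant[1-o(1)]JT^2$. The bound on the velocity gives $\mathcal A_z=O(JT^2)$.

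For the $y$ component we use
\begin{align}
\hat K_\chi^\dagger(\sigma_j^x+i\sigma_j^y)\hat K_\chi=(\sigma_j^x+i\sigma_j^y)\prod_{l\neq j}e^{i\chi\sigma_l^z}
\end{align}
and $i[e^{i\chi\sigma^z},\sigma^y]=2i\sigma^x\sin\chi$. In the product state, the response of one spin is
\begin{multline}
\frac i2\sum_j\av{[\hat K_\chi^\dagger\sigma_j^y\hat K_\chi,\sigma_1^y]}\\
=(N_s-1)\sin\chi\,\cos^{N_s-2}\!\chi\,\cos^2\vartheta.
\end{multline}
We sum over the detected atoms and use Eqs.~\eqref{eq.counts}. The contribution $S$ of this component to $\partial_\epsilon\av{\hat O}$ obeys
\begin{align}\label{eq.slope}
S&\geqslant\mathcal A_yN(N-1)e^{-2\gamma T}(1-\kappa\gamma T)\sin\chi\cos^N\!\chi\nonumber\\
&\geqslant[1-o(1)]JT^2N^{3/2}\sqrt\kappa\,e^{-\kappa/2}.
\end{align}

There are four other contributions. The $x$ component gives zero, since a rotation by $\pi$ about $x$ reverses $\hat O$ and preserves the state, the pulses and this perturbation. The $z$ component commutes with the pulses and gives at most $N|\mathcal A_z|$. The tilt acting during the last beam splitter gives at most $N\pi/(4J)$. The tilt acting during the first one generates a QFI of at most $N[\pi/(4J)]^2$. By the Cram\'er-Rao inequality it gives at most $\Sigma\sqrt N\pi/(4J)$.

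Since $\Sigma\geqslant\sqrt N$, these terms are all $O(\Sigma\sqrt NJT^2)$. Relative to $S$ they are at most of order $[(1+\lambda)/(N\kappa)+\gamma T]^{1/2}$, which tends to zero. Inserting Eqs.~\eqref{eq.noise} and~\eqref{eq.slope} into $\Delta^2\delta=\Delta^2\hat O/(\partial_\epsilon\av{\hat O})^2$ gives Eq.~\eqref{eq.twist}.

\end{document}
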